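\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}

\title{Universal Dynamics at Codimension-One, Discontinuous Bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the collision of a stable equilibrium with a single switching manifold in a piecewise-smooth, continuous system of ordinary differential equations in $\R^N$. For every $N \ge 5$ we prove that any embedding of the $(N-1)$-dimensional ball with constant positive Jacobian is approximated, in the $C^r$ sense, by a rescaled return map created in such a bifurcation. This happens on an open set of the $2N$ parameters of the piecewise-linear normal form, whatever the nonlinear terms. Consequently these bifurcations create every hyperbolic attractor of an orientation-preserving diffeomorphism of $\R^{N-2}$, and in general admit no reduction to a center manifold.
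\end{abstract}

\section{Introduction}

A {\em piecewise-smooth, continuous} vector field is one whose derivative is allowed to jump across hypersurfaces, known as {\em switching manifolds}. Such vector fields describe structures with elastic stops, circuits with diodes, and organisms that switch between metabolic pathways \cite{DiBu08,SiKo09}. Near one switching manifold, a family with a parameter $\mu$ has the form
\begin{equation}
\dot{x} = \begin{cases} f^{(L)}(x;\mu), & x_1 \le 0, \\ f^{(R)}(x;\mu), & x_1 \ge 0, \end{cases}
\label{eq:gen}
\end{equation}
where $x \in \R^N$ and $f^{(L)} = f^{(R)}$ on $\Sigma = \{ x_1 = 0 \}$. The simplest event with no smooth counterpart is the arrival of an equilibrium at $\Sigma$. It has codimension one and is called a {\em discontinuous} or {\em boundary equilibrium} bifurcation.

Local bifurcation theory for smooth systems rests on center manifolds, which reduce the generic bifurcations in any dimension to a short list. A basic question is whether a comparable theory exists for (\ref{eq:gen}). In the plane it does. The piecewise-linear approximation has at most one limit cycle \cite{FrPo98}, and Simpson and Meiss \cite{SiMe08} unfolded the degenerate case in which the equilibrium simultaneously undergoes an Andronov-Hopf bifurcation. They remarked that discontinuous bifurcations can be very complicated in higher dimensions, where their motivating model of yeast growth \cite{SiKo09} lives.

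Several results indicate this complexity. In $\R^3$ there are piecewise-linear systems with Shilnikov orbits \cite{ArCo82}, and Simpson \cite{Si16} found numerically a stable equilibrium that turns into a chaotic attractor. More is known when return maps are themselves non-differentiable. Border-collision bifurcations of maps can create attractors of full dimension \cite{Gl15} and any number of chaotic attractors \cite{Si22}. Such maps arise in flows with sliding \cite{GlJe15,Si26}, and their dimension can be reduced in some degenerate cases \cite{Si24}. These constructions rely on corners in the map, which the return maps of (\ref{eq:gen}) do not have.

In this paper we show that for $N \ge 5$ discontinuous bifurcations are {\em universal}. Their return maps, which have dimension $N-1$, approximate all embeddings of that same dimension with constant positive Jacobian. The precise statement is Theorem \ref{th:main}. It implies that a classification of generic discontinuous bifurcations in $\R^N$ would have to include all robust dynamics of orientation-preserving diffeomorphisms of $\R^{N-2}$.

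Universal dynamics was introduced by Bonatti and D\'{\i}az \cite{BoDi03} and Turaev \cite{Tu03,Tu15}, and we follow Turaev in approximating a given map by a long composition of H\'enon-like maps. The known ways of producing such compositions \cite{GoTu07,Tu15,BeFl23} use more and more free parameters as the accuracy increases. For this reason the recent result of Garrido and Mart\'{\i}n \cite{GaMa26} in celestial mechanics requires an unbounded number of bodies. Here only $2N$ parameters are available. The main new step is an arithmetic mechanism by which three real numbers control arbitrarily many coefficients.

We introduce the normal form and state the theorem in \S\ref{sec:prelim}. Two examples in \S\ref{sec:example} give the consequences mentioned in the abstract. The argument is sketched in \S\ref{sec:outline} and carried out in \S\ref{sec:proof}, and \S\ref{sec:conclusions} discusses what remains open.

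\section{Preliminaries and Theorem Statement}
\label{sec:prelim}

Suppose the two pieces of (\ref{eq:gen}) are $C^r$, $r \ge 2$, and vanish at $(x;\mu) = (0;0)$. Their linear parts are $A_L x + \mu m$ and $A_R x + \mu m$, where by continuity $A_L$ and $A_R$ differ only in the first column. Generically $A_L$ has no eigenvector with $x_1 = 0$; the system is then {\em observable}. In this case a linear change of coordinates that preserves $x_1$ turns both matrices into companion matrices \cite{CaFr02,DiBu08},
\begin{equation}
C_i = \left[ \begin{array}{cccc}
-c^{(i)}_1 & 1 & & \\
\vdots & & \ddots & \\
-c^{(i)}_{N-1} & & & 1 \\
-c^{(i)}_N & 0 & \cdots & 0
\end{array} \right], \qquad i = L,R \;.
\nonumber
\end{equation}
Since $C_i e_j = e_{j-1}$ for $j \ge 2$, a translation along $\Sigma$ makes $m$ a multiple of $e_N$. Generically this multiple is nonzero, and after rescaling $\mu$ we obtain
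\begin{equation}
\dot{x} = \begin{cases}
C_L x - \mu e_N + \tilde{f}^{(L)}(x;\mu), & x_1 \le 0, \\
C_R x - \mu e_N + \tilde{f}^{(R)}(x;\mu), & x_1 \ge 0.
\end{cases}
\label{eq:nf}
\end{equation}
The {\em nonlinear terms} $\tilde{f}^{(i)}$ are $C^r$, agree on $\Sigma$, and vanish together with their first derivatives at $(0;0)$. The system without them is the {\em normal form}. We regard $(C_L,C_R)$ as a point of $\R^{2N}$. If $C_i$ is invertible, the corresponding half-system has an equilibrium with
\begin{equation}
x_1 = -\frac{\mu}{\det(-C_i)} + O(\mu^2) \;.
\label{eq:equil}
\end{equation}

Take $x \in \Sigma$ with $\dot{x}_1 > 0$. Follow its orbit through the right half-space until it meets $\Sigma$, and then through the left half-space until it meets $\Sigma$ again. When both intersections exist and are transversal, we denote the second by $\mathcal{P}_\mu(x)$.

\begin{theorem}~\\
Let $N \ge 5$, $r \ge 2$ and $\varepsilon_0 > 0$. Let $\mathbb{B} \subset \R^{N-1}$ be a closed ball and let $F : \mathbb{B} \to \R^{N-1}$ be a $C^\infty$ embedding for which $\det DF$ is a positive constant.

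Then there exist a nonempty open set $\mathcal{U} \subset \R^{2N}$, an integer $k \ge 1$ and an affine isomorphism $\psi : \R^{N-1} \to \Sigma$ with the following property. For every $(C_L,C_R) \in \mathcal{U}$ and every choice of nonlinear terms there is $\mu_0 > 0$ such that
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item if $-\mu_0 < \mu < 0$, then (\ref{eq:nf}) has exactly one equilibrium near the origin, and it is asymptotically stable;
\item if $0 < \mu < \mu_0$, then $\mathcal{P}_\mu^k$ is defined on $D = \mu \psi(\mathbb{B})$, the sets $\mathcal{P}_\mu^j(D)$ with $0 < j < k$ are disjoint from $D$, and
\begin{equation}
\left\| (\mu \psi)^{-1} \circ \mathcal{P}_\mu^k \circ (\mu \psi) - F \right\|_{C^r(\mathbb{B})} < \varepsilon_0 \;.
\label{eq:approx}
\end{equation}
\end{enumerate}
\label{th:main}
\end{theorem}

The orbit segments in (ii) stay within $O(\mu)$ of the origin. The invariant sets they form therefore shrink to the equilibrium as $\mu \to 0^+$.

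\section{Examples}
\label{sec:example}

\noindent
{\em An attracting set with no center manifold.}
Let $d = N-1$ and consider the H\'enon-like map
\begin{equation}
F(z_1,\ldots,z_d) = (z_2,\ldots,z_d,\; 4 \sin z_2 + b z_1) \;,
\qquad b = (-1)^{d+1} J \;,
\nonumber
\end{equation}
whose Jacobian is $J > 0$. When $J$ is small, $F$ maps the box $|z_i| \le 5+d-i$ into its interior, and the origin is a saddle with $d-1$ unstable multipliers.

Orbits correspond to sequences satisfying $u_{j+d-1} = 4 \sin u_j + b u_{j-1}$. The map $u \mapsto 4 \sin u$ has the orbit
\[
\cdots \mapsto \arcsin(\pi/4) \mapsto \pi \mapsto 0 \mapsto 0 \mapsto \cdots \;,
\]
which tends to $0$ in backward time and along which $|4 \cos u| > 2$. Placing it at the multiples of $d-1$, with zeros elsewhere, gives a solution for $b = 0$. The linearized equation is diagonally dominant, hence invertible on sequences tending to zero. So for small $J$ the saddle has a transverse homoclinic orbit in the box.

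These features survive $C^1$-small perturbations. By Theorem \ref{th:main}, on an open set of parameters the bifurcation creates a compact attracting set $\mathcal{A}$ containing a periodic orbit, its $(N-1)$-dimensional unstable manifold, and a homoclinic orbit.

The set $\mathcal{A}$ cannot be embedded, even topologically, in a manifold of dimension $N-1$. If it could, invariance of domain would make the local unstable manifold a neighborhood of the periodic orbit in $\mathcal{A}$. This is false, because the homoclinic orbit approaches along the stable manifold. Hence {\em for each $N \ge 5$ there is an open set of discontinuous bifurcations that cannot be reduced by even one dimension}.

\medskip
\noindent
{\em Arbitrary dynamics in dimension $N-2$.}
Let $h$ be any smooth orientation-preserving diffeomorphism of $\R^{N-2}$, with no condition on its Jacobian. The map
\begin{equation}
F(z,t) = \left( h(z),\; \frac{J t}{\det Dh(z)} \right)
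\nonumber
\end{equation}
has Jacobian $J$. If $\Lambda$ is a hyperbolic attractor of $h$ and $J$ is small, then $\Lambda \times \{0\}$ is a hyperbolic attractor of $F$, and so is structurally stable. By Theorem \ref{th:main}, {\em the suspension of $\Lambda$ is created as an attractor on an open set of discontinuous bifurcations in $\R^N$}. Already for $N = 5$ this gives Plykin attractors, Smale-Williams solenoids, and any finite number of coexisting stable limit cycles.

Hyperbolicity is needed only to obtain a conjugacy. We may modify $h$ outside a given compact set so that $h(z) = 2z$ for large $z$. For small $J$, a large disc in $\{t = 0\}$ is then overflowing and normally attracting, so it persists \cite{Fe71}. On the perturbed disc the return map is as close to $h$ as we wish.

\section{Proof Outline}
\label{sec:outline}

The proof passes through a chain of limits. First we make the right half-system stiff, so that it acts as a wall from which orbits of the left half-system bounce (Step 1).

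We build the left half-system from a slow part of dimension $N-2$ and a fast linear oscillator of small amplitude. The slow part has a periodic bouncing motion with a complex multiplier $\zeta$ (Step 2). Near this motion the return map tends to a map in which the slow variables evolve linearly, receive kicks from the oscillator, and affect the oscillator only through its phase (Step 3). This limit is of the kind used for a ball on a vibrating table \cite{Ho82}. When $\zeta$ is a root of unity it resembles the web map of Zaslavsky and coworkers \cite{ZaSa91}.

The key point is Step 4. Let $\zeta$ be a primitive $k$-th root of unity, with $k$ prime. A displacement of the slow variables with large complex amplitude $h$ makes the phase advances between successive impacts equal to $\phi + \re(h \zeta^j)$, $j = 0,\ldots,k-1$. By Kronecker's theorem these $k$ angles can be prescribed independently, to any accuracy. In effect we gain a free parameter at every impact. (Kronecker's theorem plays a similar role in Voronin's universality theorem for the zeta function \cite{Vo75}.)

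A further rescaling turns each impact into a quadratic map with a free coefficient (Step 5). We then show that compositions of these maps generate, up to a scalar factor, all volume-preserving linear maps (Step 6) and all polynomial shears (Step 7). Turaev's approximation lemma completes the proof (Step 8).

\section{Proof of Theorem \ref{th:main}}
\label{sec:proof}

Write $d = N-1$ and $n = N-2$. Convergence of maps means uniform convergence of all derivatives on compact sets. A polynomial or matrix is {\em Hurwitz} if all its roots or eigenvalues have negative real part. We use three known results.

\begin{enumerate}
\item[(R1)] A complex Lie subalgebra of $\mathfrak{sl}_d(\C)$ that acts irreducibly on $\C^d$ and contains a matrix of rank one is either $\mathfrak{sl}_d(\C)$ or the symplectic algebra of a nondegenerate alternating form \cite{GuQu67}; see also \cite[Ch.~1]{Ka90}.
\item[(R2)] A subsemigroup of ${\rm SL}_d(\R)$ that has nonempty interior and acts transitively on $\R {\rm P}^{d-1}$ is the whole group \cite{SaTo95}.
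\item[(R3)] Every smooth diffeomorphism of $\R^d$ with Jacobian one is approximated, in $C^r$ on any compact set, by compositions of maps
\[
(z_1,\ldots,z_d) \mapsto \big( z_2,\ldots,z_d,\, (-1)^{d+1} z_1 + h(z_2,\ldots,z_d) \big)
\]
with $h$ polynomial \cite[Lemma 2]{Tu15}.
\end{enumerate}

Call a smooth map $G : \R^d \to \R^d$ {\em realizable} if, for every $\mathbb{B}$, $r$ and $\varepsilon_0$, the conclusions of (ii) hold with $F = G$ and $\mu = 1$, for some $k$, some $\psi$, and some normal form satisfying
\begin{equation}
C_R \text{ is Hurwitz}, \qquad \det(-C_L) > 0 \;.
\label{eq:stab}
\end{equation}
Affine conjugates and limits of realizable maps are realizable.

\bigskip
\noindent
{\bf Step 1:}~~~{\em Replace the right half-system by an impact law.}\\
An {\em impact system} consists of an equation $\dot{X} = AX + m$, a row vector $c$, and a vector $b$ with $cb = 0$. Let
\[
V(X) = c(AX+m) \;, \qquad \gamma = -1 - cAb \;, \qquad z(s) = c \adj(sI - A)\, b \;.
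\]
Its return map $\mathcal{Q}$ is defined as follows. A point $X \in \ker c$ with $V(X) > 0$ jumps to $X + V(X) b$, which multiplies $V$ by $-\gamma$. It then follows the flow in $cX < 0$ to its next intersection with $\ker c$, which must be transversal.

We call the system {\em proper} if $0 < \gamma < 1$, no eigenvector of $A$ lies in $\ker c$, $z$ is Hurwitz, $\det(-A) > 0$, and the equilibrium $-A^{-1}m$ lies in $cX < 0$. These are open conditions.

Given a proper impact system on $\R^N$, fix $w$ with $cw = 1$, put $\lambda = (\ln \gamma)/\pi < 0$, and consider the continuous system
\begin{equation}
\dot{X} = AX + m + b_\kappa \max(cX,0) \;, \qquad
b_\kappa = \kappa^2 \frac{1+\lambda^2}{1+\gamma}\, b + 2 \lambda \kappa w \;.
\label{eq:stiff}
\end{equation}
In $cX \ge 0$ write $X = Y + u w/\kappa$, with $Y \in \ker c$, and use the time $\tau = \kappa t$. The equations are analytic in $1/\kappa$, and at $1/\kappa = 0$ they are
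\[
u' = V(Y) + 2 \lambda u \;, \qquad Y' = \frac{1+\lambda^2}{1+\gamma}\, b u \;.
\]
Thus $u'' - 2\lambda u' + (1+\lambda^2) u = 0$. An orbit entering with $V = V_0 > 0$ has $u = V_0 \ee^{\lambda \tau} \sin \tau$, and leaves transversally at $\tau = \pi$ with $V = -\gamma V_0$. Since $Y$ moves parallel to $b$, its displacement is $V_0 b$. Hence the Poincar\'e map of (\ref{eq:stiff}) converges to $\mathcal{Q}$, on the domain of $\mathcal{Q}$, as $\kappa \to \infty$.

The right half-system has characteristic polynomial $\chi_R(s) = \det(sI-A) - c \adj(sI-A) b_\kappa$. As $\kappa \to \infty$,
\[
\kappa^{-2} \chi_R(s) \to -\frac{1+\lambda^2}{1+\gamma}\, z(s) \;, \qquad
\kappa^{-N} \chi_R(\kappa s) \to s^{N-2} (s^2 - 2\lambda s + 1 + \lambda^2) \;.
\]
Since $z$ has degree $N-2$, these limits account for all $N$ roots, so $\chi_R$ is Hurwitz for large $\kappa$.

The transformations of \S\ref{sec:prelim} take (\ref{eq:stiff}) to a normal form satisfying (\ref{eq:stab}). It has $\mu > 0$ by (\ref{eq:equil}), and scaling $x$ gives $\mu = 1$. Therefore, {\em to prove realizability we may use the maps $\mathcal{Q}$ of proper impact systems on $\R^N$ in place of $\mathcal{P}_1$}.

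\bigskip
\noindent
{\bf Step 2:}~~~{\em Construct the slow system.}\\
Consider an impact system on $\R^n$ and a fixed point $X^*$ of $\mathcal{Q}$ with flight time $T$. Let $B = D\mathcal{Q}(X^*)$, and let $\ell$ be the derivative of the flight time at $X^*$. Multiplying $m$ by a positive constant rescales phase space, which preserves $B$ and $T$ and multiplies $\ell$ by a constant. So we may normalize $V(X^*) = 1$. With $\Phi = \ee^{AT}$ and $f = AX^* + m$ we then have $cf = 1$ and, on $\ker c$,
\begin{equation}
\ell = -c \Phi (I + bcA) \;, \qquad B = \Phi (I + bcA) + f \ell \;.
\label{eq:Bl}
\end{equation}
The flow transports the velocity vector, so also
\begin{equation}
f = \Phi (f + Ab) \;.
\label{eq:per}
\end{equation}
Put $a = -b/\gamma$, so that $(I+bcA) a = b$, and define
\[
P(s) = \det(sI - B) \;, \qquad Q(s) = \ell \adj(sI-B)\, a \;.
\]

We claim that for each $n \ge 3$ there are a non-real $\zeta_0$ with $|\zeta_0| = 1$, and a smooth family of proper impact systems with fixed points, with a common $c$ and parametrized by $\zeta \in \C$ near $\zeta_0$, such that
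\begin{enumerate}
\item[(S1)] the eigenvalues of $B$ are $\zeta$, $\bar{\zeta}$ and $n-3$ distinct numbers in $(0,1)$;
\item[(S2)] at $\zeta = \zeta_0$ the polynomials $P$ and $Q$ are coprime, and $\ell a$, $Q(0)$ and $Q(\rho_0)$ are nonzero, where $\rho_0 = (\det B)^{-1/2}$.
\end{enumerate}

{\em The case $n = 3$.} Take $X = (x,\dot{x},\ddot{x})$, $cX = x$, and
\begin{equation}
\dddot{x} = \varepsilon \big( 3 - 15 x + \alpha (\ddot{x} - 1) \big) \;, \qquad
b = (0,\; -2 + 6\varepsilon,\; -16 \varepsilon)^{\sf T} \;,
\label{eq:core}
\end{equation}
with $\varepsilon > 0$ small and $\alpha$ near $6$. Here $\gamma = 1 - 6\varepsilon$. Use the coordinates $(V,g) = (\dot{x},\ddot{x})$ on the wall. When $\varepsilon = 0$ the flight is $x = -Vt + g t^2/2$. It lasts a time $2V/g$, and
\[
\int x \,dt = -\frac{2V^3}{3g^2} \;, \qquad \int x^2 \,dt = \frac{4V^5}{15 g^3} \;.
\]
During any flight $\dot{x}^2/2$ changes by $-\int x \dddot{x} \,dt$, and $\ddot{x}$ changes by $\int \dddot{x} \,dt$. Writing $\hat{g} = 3 + \alpha(g-1)$, we obtain
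\begin{equation}
\mathcal{Q}(V,g) = (V,g) + \varepsilon \left(
\frac{2 \hat{g} V^2}{3 g^2} + \frac{4V^4}{g^3} - 6V ,\;
\frac{2 \hat{g} V}{g} + \frac{10 V^3}{g^2} - 16 V \right) + O(\varepsilon^2) \;.
\nonumber
\end{equation}
The coefficient of $\varepsilon$ vanishes at $(1,1)$, where its derivative is
\[
\mathcal{J}(\alpha) = \left[ \begin{array}{cc} 14 & \frac{2}{3}\alpha - 16 \\ 20 & 2\alpha - 26 \end{array} \right] .
\]
The trace is $2\alpha - 12$ and $\det \mathcal{J}(6) = 44$. By the implicit function theorem there is a fixed point $(1,1) + O(\varepsilon)$, with $B = I + \varepsilon \mathcal{J} + O(\varepsilon^2)$.

One multiplier is $\zeta = 1 + \varepsilon \lambda(\varepsilon,\alpha)$, where $\lambda$ is analytic, $\lambda(0,6) = \ii \sqrt{44}$ and $\re \lambda(0,\alpha) = \alpha - 6$. The condition $|\zeta| = 1$ reads $2 \re \lambda + \varepsilon |\lambda|^2 = 0$, and holds on a curve $\alpha = 6 + O(\varepsilon)$. On this curve $\partial_\varepsilon \zeta = \ii\sqrt{44} + O(\varepsilon)$, while $\varepsilon^{-1} \partial_\alpha \zeta$ is bounded with real part $1 + O(\varepsilon)$. So $(\varepsilon,\alpha) \mapsto \zeta$ is a local diffeomorphism there for small $\varepsilon > 0$.

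On the same curve $a = (2,0)^{\sf T} + O(\varepsilon)$ and $\ell = (2,-2) + O(\varepsilon)$. Since $\adj \mathcal{J}(6) = -\mathcal{J}(6)$,
\[
\ell a = 4 + O(\varepsilon), \qquad Q(0) = -4 + O(\varepsilon), \qquad Q(1) = -24 \varepsilon + O(\varepsilon^2) \;.
\]
Here $\rho_0 = 1$. The polynomials are coprime because $Q$ is real and linear while $P$ has no real root. Finally,
\[
\det(sI-A) = s^3 - \alpha \varepsilon s^2 + 15 \varepsilon \;, \qquad
z(s) = -(2 - 6\varepsilon) s - 4\varepsilon + O(\varepsilon^2) \;,
\]
and the equilibrium has $x = (3-\alpha)/15 < 0$. So the system is proper, and fixing a small $\varepsilon$ proves the claim.

The eigenvalues of $A$ are distinct, of order $\varepsilon^{1/3}$, and are not roots of $z$. This gives a further property:
\begin{enumerate}
\item[(S3)] the eigenvalues of $\Phi$ are simple, no right eigenvector lies in $\ker c$, and no left eigenvector annihilates $b$.
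\end{enumerate}

{\em A test for common roots.} For any system satisfying (S3), let
\[
g_i(s) = c A^i (sI-\Phi)^{-1} \Phi b \;, \qquad i = 0,1 \;.
\]
We show that if $s \ne 0$ is a simple root of $P$ and a root of $Q$, then $s$ is not an eigenvalue of $\Phi$ and
\begin{equation}
g_0(s) = 0 \;, \qquad g_1(s) = 1 \;.
\label{eq:test}
\end{equation}
We have $\adj(sI-B) = v v^*$, where $v$ and $v^*$ are right and left eigenvectors of $B$. So $\ell v = 0$ or $v^* b = 0$.

If $\ell v = 0$, then (\ref{eq:Bl}) gives $(sI-\Phi) v = (cAv) \Phi b$. By (S3), $cAv \ne 0$ and $s$ is not an eigenvalue of $\Phi$. Solving for $v$ and applying $c$ and $cA$ gives (\ref{eq:test}).

If $v^* b = 0$, extend $v^*$ to the whole space by $v^* f = 0$. Then $v^* \Phi (I+bcA) = s v^*$ on $\ker c$. Evaluating at $b$ gives $v^* \Phi b = 0$, so $v^* (\Phi - sI)$ is a multiple of $c$. By (S3) the multiple is nonzero and $s$ is not an eigenvalue of $\Phi$. We may therefore take $v^* = -c (sI-\Phi)^{-1}$. Now $v^* \Phi b = 0$ says $g_0(s) = 0$, and applying $v^*$ to (\ref{eq:per}) gives $0 = 1 - g_1(s)$.

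{\em The case $n > 3$.} Append to (\ref{eq:core}) the equations $\dot{w}_j = -\lambda_j w_j$, $1 \le j \le n-3$, and let $cX = x + \sum w_j$. Give $b$ the component $\hat{\varepsilon}$ in each new coordinate, and the component $-(n-3)\hat{\varepsilon}$ in the coordinate $x$.

When $\hat{\varepsilon} = 0$, the subspace $w = 0$ is invariant and contains the previous periodic orbit. Both $P$ and $Q$ are then multiplied by $\prod (s - s_j)$, where $s_j = \ee^{-\lambda_j T}$. Both $z$ and $\det(sI-A)$ are multiplied by $\prod (s + \lambda_j)$.

For the three-dimensional system $g_0(0) = 0$ and $g_1(0) = 1+\gamma$. Hence we can choose the $\lambda_j$ distinct and so large that, for that system,
\begin{equation}
g_1(s_j) + \lambda_j g_0(s_j) \ne 1 \;,
\label{eq:choice}
\end{equation}
and that $\prod s_j^{-1/2}$ exceeds the root of its polynomial $Q$.

For small $\hat{\varepsilon} \ne 0$ the enlarged system is proper and satisfies (S3). The fixed point persists, and a small adjustment of $(\varepsilon,\alpha)$ restores $\zeta = \zeta_0$. By continuity $\zeta$ is still a valid parameter, and all of (S1) and (S2) hold except possibly coprimality.

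Suppose $P$ and $Q$ had a common root along a sequence of nonzero $\hat{\varepsilon} \to 0$. Along a subsequence this root tends to some $s_j$, and by (\ref{eq:test}) it satisfies $g_1 + \lambda_j g_0 = 1$. In this expression the contribution of $w_j$ cancels, and those of the other $w_i$ are $O(\hat{\varepsilon})$. Passing to the limit contradicts (\ref{eq:choice}). This proves the claim.

\bigskip
\noindent
{\bf Step 3:}~~~{\em Attach a fast oscillator.}\\
Fix a system from Step 2, normalized by $V(X^*) = 1$. Fix also $\rho > 0$, $\phi \in \R$ and $\beta \in \C$ with
\begin{equation}
\im \beta > 4 |\nu| \;, \qquad \nu = (\ln \rho)/T \;.
\label{eq:beta}
\end{equation}
Let $\omega \to \infty$ through values with $\omega T \equiv \phi$ modulo $2\pi$. Define an impact system on $\R^n \times \C \cong \R^N$ by
\[
\dot{X} = AX + m \;, \qquad \dot{w} = (\nu + \ii \omega) w \;,
\]
with wall $cX + \im w = 0$ and jump vector $\big( b - \omega^{-2} (\im \beta) f ,\; \omega^{-2} \beta \big)$.

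This system is proper for large $\omega$. Its value of $\gamma$ is the old one plus $O(1/\omega)$, and only the condition on its polynomial $z$ needs an argument. That polynomial has degree $n$ and equals $\det(sI-A) \big( (s-\nu)^2 + \omega^2 \big)$ times
\begin{equation}
c (sI-A)^{-1} \left( b - \frac{\im \beta}{\omega^2} f \right)
+ \frac{1}{2 \ii \omega^2} \left( \frac{\beta}{s - \nu - \ii\omega} - \frac{\bar{\beta}}{s - \nu + \ii\omega} \right) .
\label{eq:transfer}
\end{equation}
After division by $\omega^2$ it tends to the old $z$, which accounts for $n-2$ stable roots. At $s = \ii\omega + s'$, the product of (\ref{eq:transfer}) with $\omega^2$ tends to $1 + \gamma + \beta/(2\ii(s'-\nu))$. This function has a zero with real part $\nu - \im\beta/(2+2\gamma)$, which is negative by (\ref{eq:beta}). It accounts for the remaining conjugate pair.

Use affine coordinates $(y,W) \in \ker c \times \C$ on the wall:
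\[
X = X^* + \frac{y}{\omega} - \frac{\im W}{\omega^2} f \;, \qquad w = \frac{W}{\omega^2} \;.
\]
The impact velocity is $1 + (cAy + \re W)/\omega + O(\omega^{-2})$. Put $\tilde{y} = y + a \re W$. At time $T + \tau/\omega$ after the jump,
\begin{align*}
\omega (X - X^*) &= \Phi (I+bcA) \tilde{y} + \tau f + O(1/\omega) \;, \\
\omega^2 w &= \rho \ee^{\ii(\phi+\tau)} (W + \beta) + O(1/\omega) \;.
\end{align*}
Both expressions are real-analytic in $(y,W,\tau,1/\omega)$, including at $1/\omega = 0$. By (\ref{eq:Bl}) and the implicit function theorem, the orbit meets the wall at $\tau = \ell \tilde{y} + O(1/\omega)$.

There is no earlier intersection. Indeed, as a function of time, $cX + \im w$ vanishes at $0$ and is $C^1$-close to the corresponding function for the periodic orbit. The latter is negative on $(0,T)$, with simple zeros at the ends. Hence $\mathcal{Q}$ converges to $\mathcal{W}_{0,\phi}$, where for $u \in \ker c$ we define
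\begin{equation}
\mathcal{W}_{u,\phi}(y,W) = \left( B \tilde{y} + u ,\; \rho \ee^{\ii (\phi + \ell \tilde{y})} (W + \beta) \right) ,
\qquad \tilde{y} = y + a \re W \;.
\label{eq:web}
\end{equation}

\bigskip
\noindent
{\bf Step 4:}~~~{\em Choose the phases independently.}\\
Let $k \ge 5$ be prime and let $\zeta$ be a primitive $k$-th root of unity near $\zeta_0$. We show that under (\ref{eq:beta}) {\em every composition}
\begin{equation}
\mathcal{W}_{u_{k-1},\phi_{k-1}} \circ \cdots \circ \mathcal{W}_{u_0,\phi_0}
\label{eq:webword}
\end{equation}
{\em is realizable}. Indices are taken modulo $k$.

By (S2) there is an eigenvector $v$ with $Bv = \zeta v$ and $\ell v = 1$. There exist $p_j \in \ker c$ and $h_0 \in \C$ such that
\begin{equation}
B p_j - p_{j+1} + \re(h_0 \zeta^j v) = u_j \quad \text{for all } j \;.
\label{eq:fourier}
\end{equation}
To see this, expand in the sequences $(\zeta^{lj})_j$. For $l \not\equiv \pm 1$ the matrix $B - \zeta^l I$ is invertible by (S1). For $l \equiv 1$ its range and $v$ together span, and the case $l \equiv -1$ is the complex conjugate.

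Next consider the homomorphism
\begin{equation}
\R \times \C \to (\R/2\pi\mathbb{Z})^k \;, \qquad
(\phi,h) \mapsto \big( \phi + \re(h \zeta^j) \big)_{j=0}^{k-1} \;.
\nonumber
\end{equation}
A character $(n_j) \in \mathbb{Z}^k$ that is trivial on its image satisfies $\sum n_j = 0$ and $\sum n_j \zeta^j = 0$. Because $k$ is prime, the minimal polynomial of $\zeta$ is $1 + s + \cdots + s^{k-1}$. So the $n_j$ are all equal, and hence all zero. By Kronecker's theorem the image is dense.

Bounded values of $h$ contribute only a compact null set, since $k > 3$. Therefore there is a sequence of pairs $(\phi,h)$ with $|h| \to \infty$ and
\begin{equation}
\phi + \re(h \zeta^j) \to \phi_j - \ell p_j \pmod{2\pi} \quad \text{for all } j \;.
\label{eq:kron}
\end{equation}

For each pair take the slow system with parameter $\zeta' = \zeta + h_0/h$. Denote its data by primes, with $\ell' v' = 1$, and set
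\[
y_j = p_j + \re(h \zeta^j v') \;.
\]
This sequence has period $k$. By (\ref{eq:fourier}) and (\ref{eq:kron}),
\begin{align*}
B' y_j - y_{j+1} &= B' p_j - p_{j+1} + \re(h_0 \zeta^j v') \to u_j \;, \\
\phi + \ell' y_j &= \phi + \ell' p_j + \re(h \zeta^j) \to \phi_j \pmod{2\pi} \;.
\end{align*}
It follows that
\[
\mathcal{W}'_{0,\phi}(y + y_j, W) - (y_{j+1},0) \to \mathcal{W}_{u_j,\phi_j}(y,W) \;.
\]
So in coordinates centered at $(y_0,0)$, the $k$-th iterate of $\mathcal{W}'_{0,\phi}$ converges to (\ref{eq:webword}).

The vectors $\re v$ and $\im v$ are independent, so $|y_j - y_0| \to \infty$ for $0 < j < k$. This gives the disjointness required in (ii). Approximating $\mathcal{W}'_{0,\phi}$ as in Steps 3 and 1 shows that (\ref{eq:webword}) is realizable.

\bigskip
\noindent
{\bf Step 5:}~~~{\em Rescale to quadratic maps.}\\
Keep $k$ and $\zeta$ as in Step 4. Suppose $\rho \ne 1$ and fix $\eta > 4|\nu|$. For large $\Omega > 0$ take $\beta = (1/\rho - 1)\Omega + \ii\eta$, and use the affine coordinates
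\[
y = \xi/\Omega \;, \qquad W = \Omega + \ii\theta + S/\Omega \;.
\]
In (\ref{eq:web}) put $u = -\Omega Ba + \hat{u}/\Omega$ and $\phi = -\Omega \ell a + \hat{\phi}/\Omega$. The new value of $W$ is
\[
\ee^{\ii \tau/\Omega} \big( \Omega + \ii \rho(\theta+\eta) + \rho S/\Omega \big) \;, \qquad
\tau = \hat{\phi} + \ell(\xi + aS) \;.
\]
Expanding the exponential, we find that as $\Omega \to \infty$ the map converges to
\begin{equation}
\begin{split}
\xi' &= B(\xi + aS) + \hat{u} \;, \\
\theta' &= \rho(\theta+\eta) + \ell(\xi + aS) + \hat{\phi} \;, \\
S' &= \rho S + \tfrac{1}{2}\rho^2(\theta+\eta)^2 - \tfrac{1}{2}\theta'^2 \;.
\end{split}
\label{eq:poly}
\end{equation}
Every composition of $k$ such maps, with arbitrary $\hat{u}$ and $\hat{\phi}$ in each, is therefore realizable.

Put $R = S + \theta^2/2$ and $Z = (\xi,\theta,R)$, regarded as a vector in $\R^d$. Define a matrix $M$, a vector $p$ and a row vector $q$ by
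\begin{equation}
\begin{gathered}
MZ = \big( B(\xi + aR) ,\; \rho\theta + \ell(\xi + aR) ,\; \rho R + \rho^2 \eta \theta \big) \;, \\
p = (-\rho a,\; 0,\; \rho - 1) \;, \qquad qZ = \theta \;.
\end{gathered}
\label{eq:M}
\end{equation}
Then $qp = 0$ and $\det M = \rho^2 \det B$, and (\ref{eq:poly}) becomes
\begin{equation}
Z' = M \big( Z + \tfrac{1}{2} \theta^2 p \big) + \big( \hat{u},\; \hat{\phi} + \rho\eta,\; \tfrac{1}{2}\rho^2\eta^2 \big) \;.
\label{eq:quad}
\end{equation}
For $\delta > 0$, $\sigma \in \R$ and $v \in \R^d$, let
\begin{equation}
H_{\delta,\sigma,v}(Z) = M \Big( Z + \big( \sigma\, qZ + \tfrac{1}{2}\delta (qZ)^2 \big) p \Big) + v \;.
\label{eq:H}
\end{equation}
A {\em $\delta$-word} is a composition of such maps with a common $\delta$ and arbitrary $\sigma_j$, $v_j$. We claim that {\em any limit of $\delta$-words of length $k$, as $\delta \to 0$, is realizable}.

Given a $\delta$-word, substitute $Z = Z_j + \delta \hat{Z}$ in (\ref{eq:quad}) at the $j$-th stage, where $Z_j = (0,\sigma_j,R_j)$ has period $k$. This gives (\ref{eq:H}) with $\sigma = \sigma_j$ and some constant term. We make the first $d-1$ components of that term agree with $v_j$ by choosing $\hat{u}$ and $\hat{\phi}$. Matching the last component prescribes $\rho R_j - R_{j+1}$, and these equations have a periodic solution because $\rho^k \ne 1$.

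Finally, $(\xi,\theta,S)$ is an invertible affine function of $\Gamma_\delta(\hat{Z}) = (\hat{\xi},\hat{\theta},\hat{R} - \delta\hat{\theta}^2/2)$. So the conjugate of the word by $\Gamma_\delta$ is realizable. Since $\Gamma_\delta^{\pm 1}$ tend to the identity, the claim follows.

\bigskip
\noindent
{\bf Step 6:}~~~{\em Generate the linear maps.}\\
We first work at $\zeta = \zeta_0$ and $\rho = \rho_0$, where $\det M = 1$. To compute the transfer function, consider $sZ = M(Z + tp)$ and put $S = R - t$. By (\ref{eq:M}),
\[
(s-\rho)\theta = \frac{s Q(s)}{P(s)} S \;, \qquad
(s-\rho) S = \rho^2 \eta \theta - (s-\rho^2) t \;.
\]
Therefore
\begin{equation}
q (sI-M)^{-1} M p = -\frac{s (s-\rho^2) Q(s)}{\chi(s)} \;, \qquad
\chi(s) = (s-\rho)^2 P(s) - \rho^2 \eta\, s Q(s) \;.
\label{eq:chi}
\end{equation}
In particular $qMp = -\ell a \ne 0$.

By (S2), $\chi$ does not vanish at $0$ or at a root of $Q$. For all but at most one $\eta$ it does not vanish at $\rho^2$ either. The fraction is then in lowest terms, with denominator of degree $d$. Hence $\chi(s) = \det(sI-M)$, and
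\begin{equation}
\{ M^j p \}_{j=0}^{d-1} \text{ and } \{ q M^j \}_{j=0}^{d-1} \text{ are bases.}
\label{eq:minimal}
\end{equation}

For all but finitely many $\eta$ we also have the following property:
\begin{enumerate}
\item[($*$)] the roots of $\chi$, with multiplicity, are not invariant under $s \mapsto \lambda/s$ for any $\lambda$ with $\lambda^d = 1$.
\end{enumerate}
For each $\lambda$, invariance is a polynomial condition on $\eta$, so it suffices to find one $\eta$ where it fails. If $n > 3$, take $\eta = 0$. Then $\rho_0 > 1$ is a double root, while the roots inside the unit circle are simple. If $n = 3$ and $\lambda \ne 1$, again take $\eta = 0$, so that $1$ is the only double root. If $n = 3$ and $\lambda = 1$, invariance requires the coefficients of $s$ and $s^3$ in $\chi$ to agree, but they differ by $\eta Q(0)$.

We now fix $\eta$ once and for all so that (\ref{eq:minimal}) and ($*$) hold, and so that $\eta > 4|\ln \rho|/T$ for all $(\zeta,\rho)$ near $(\zeta_0,\rho_0)$.

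Let $\mathfrak{g}$ be the complex Lie algebra generated by the traceless rank-one matrices $X_j = M^j p q M^{-j}$, $j \in \mathbb{Z}$. By (\ref{eq:minimal}), a nonzero invariant subspace is not annihilated by every $qM^{-j}$, so it contains some $M^j p$. Since $X_{j-1} M^j p = (qMp) M^{j-1} p$, it contains $M^i p$ for all $i \le j$, and so is all of $\C^d$. Thus $\mathfrak{g}$ is irreducible.

Suppose $\mathfrak{g}$ were symplectic. As $M$ normalizes $\mathfrak{g}$, Schur's lemma shows that $M$ multiplies the form by a scalar $\lambda$. Then $\lambda^d = (\det M)^2 = 1$, and the spectrum of $M$ is invariant under $s \mapsto \lambda/s$, contrary to ($*$). By (R1), $\mathfrak{g} = \mathfrak{sl}_d(\C)$.

Write $U(\sigma) = I + \sigma p q$ and
\[
\Pi_K(\sigma_1,\ldots,\sigma_K) = M U(\sigma_K) \cdots M U(\sigma_1)
= M^K \ee^{\sigma_K X_{1-K}} \cdots \ee^{\sigma_1 X_0} \;.
\]
Let $\mathfrak{S} \subset {\rm SL}_d(\R)$ be the semigroup of all such products. We check the two hypotheses of (R2).

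The Zariski closures in ${\rm SL}_d(\C)$ of the images of $M^{-K} \Pi_K$ are irreducible and increase with $K$, so they stabilize at some $Y$. The Lie algebra of the group $\{ g : gY = Y \}$ contains $X_{-j}$ for all large $j$. By the Cayley-Hamilton theorem, applied to conjugation by $M$, it contains every $X_j$. Hence $Y = {\rm SL}_d(\C)$. So some $\Pi_K$ is a submersion at a real point, and $\mathfrak{S}$ has nonempty interior.

Next let $Z \ne 0$. By (\ref{eq:minimal}), some $Z_0 = M^i Z$ has $qZ_0 \ne 0$. Put $Z_{j+1} = M(Z_j + t_j p)$. Again by (\ref{eq:minimal}), $Z_d$ is a surjective affine function of $(t_0,\ldots,t_{d-1})$. Since $qMp \ne 0$, all $qZ_j$ are nonzero off finitely many hyperplanes, and then $Z_{j+1} = M U(t_j/qZ_j) Z_j$. Thus $\mathfrak{S} Z$ is dense in $\R^d$. For any $Z' \ne 0$ it meets the open set $(\operatorname{int} \mathfrak{S})^{-1} Z'$, so $\mathfrak{S}$ is transitive.

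By (R2), $\mathfrak{S} = {\rm SL}_d(\R)$. Following a submersive product by a product equal to its inverse, we obtain $K_0$ and a point at which $\Pi_{K_0}$ is a submersion with value $I$.

Now allow $(\zeta,\rho)$ to vary, and set $\Delta = (\det M)^{1/d}$. By the implicit function theorem there are a compact neighborhood $\mathcal{N}$ of $(\zeta_0,\rho_0)$, and an open neighborhood $\mathcal{O}$ of $I$ in ${\rm SL}_d(\R)$, such that the image of $\Delta^{-K_0} \Pi_{K_0}$ contains $\mathcal{O}$ throughout $\mathcal{N}$. We take $\mathcal{N}$ small enough that $qMp \ne 0$ on it.

The open sets $\mathcal{O}^j$ increase and cover the connected group ${\rm SL}_d(\R)$. Lengths that are not multiples of $K_0$ are obtained by appending fewer than $K_0$ factors $M/\Delta$, whose products range over a compact set. We conclude:
\begin{enumerate}
\item[(L)] for each compact $\mathcal{K} \subset {\rm SL}_d(\R)$ there is $K_1$ such that the image of $\Delta^{-K} \Pi_K$ contains $\mathcal{K}$ for all $K \ge K_1$ and all $(\zeta,\rho) \in \mathcal{N}$.
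\end{enumerate}

\bigskip
\noindent
{\bf Step 7:}~~~{\em Generate the polynomial shears.}\\
Fix $(\zeta,\rho) \in \mathcal{N}$. Let $\mathcal{G}_K$ be the set of maps $G$ for which there are $\delta$-words of length $K$, one for each $\delta > 0$, converging to $\Delta^K G$ as $\delta \to 0$. Each such $G$ is polynomial with Jacobian one. These sets have four properties.

\begin{enumerate}
\item[(a)] {\em $\mathcal{G}_K$ is invariant under conjugation by positive dilations and under composition with translations.} This follows from
\[
t^{-1} H_{\delta,\sigma,v}(tZ) = H_{t\delta,\sigma,v/t}(Z) \;, \qquad
H_{\delta,\sigma,v}(Z + Z_0) = H_{\delta,\sigma + \delta qZ_0,v'}(Z) \;,
\]
where $v' = H_{\delta,\sigma,v}(Z_0)$.

\item[(b)] {\em If $G \in \mathcal{G}_K$ and $G' \in \mathcal{G}_{K'}$, then $G' \circ G \in \mathcal{G}_{K+K'}$.} By (a) the map $Z \mapsto \Delta^K G'(\Delta^{-K} Z)$ lies in $\mathcal{G}_{K'}$, and we concatenate the words.

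\item[(c)] {\em In the notation of (L), $\mathcal{K} \subset \mathcal{G}_K$ for $K \ge K_1$.} Keep the $\sigma_j$ fixed, take $v_j = 0$, and let $\delta \to 0$.
\end{enumerate}
Fix $K_1 \ge 1$ for a compact set containing ${\rm SO}(d)$, a neighborhood of $I$, and all the matrices $\Delta M^{-1}$ arising from $\mathcal{N}$.
\begin{enumerate}
\item[(d)] {\em If $\delta$-words $\mathbf{H}_\delta$ of length $K$ and numbers $\Lambda = \Lambda(\delta)$ satisfy $U(-\Lambda) \circ \mathbf{H}_\delta \circ U(\Lambda) \to \Delta^K G$, then $G \in \mathcal{G}_{K+1+K_1}$.} Indeed, $H_{\delta,\sigma,v} \circ U(\Lambda) = H_{\delta,\sigma+\Lambda,v}$. So $H_{\delta,0,0} \circ U(-\Lambda) \circ \mathbf{H}_\delta \circ U(\Lambda)$ is a $\delta$-word of length $K+1$, and it tends to $\Delta^K M G$. Now remove the factor $M/\Delta$ using (b) and (c).
\end{enumerate}

We first produce a nonlinear limit. By (L) there is a $1$-word of length $K_1$, with all $v_j = 0$, of the form $\Delta^{K_1} G_0$ where $G_0(Z) = Z + O(|Z|^2)$. Write
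\[
U(-\Lambda)\, G_0(U(\Lambda) Z) = Z + \sum_{i \ge 2} E_i(Z;\Lambda) \;,
\]
where $E_i$ is homogeneous of degree $i$ in $Z$. For nonzero $E_i$, let $d_i$ be its degree in $\Lambda$.

Some $d_i$ is positive. Otherwise $qG_0(Z + \Lambda (qZ) p)$ would be independent of $\Lambda$, and by continuity $qG_0(tp)$ would be independent of $t$. However, since $qMp \ne 0$, induction shows that the $j$-th image of $tp$ along the word has degree $2^{j-1}$ in $t$, and so does its $\theta$-component.

Let $\kappa = \max d_i/(i-1) > 0$ and $\Lambda = \delta^{-1/\kappa}$. As $\delta \to 0$, the map $Z + \sum \delta^{i-1} E_i(Z;\Lambda)$ converges to a nonlinear polynomial map $G_1(Z) = Z + O(|Z|^2)$. Since $\Delta^{K_1} \delta^{-1} G_0(\delta Z)$ is a $\delta$-word, (d) gives $G_1 \in \mathcal{G}_{2K_1+1}$.

We now simplify $G_1$. Choose $Z_0$ close to $0$ with $D^2 G_1(Z_0) \ne 0$. By (a)--(c) the map
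\[
G_2(Z) = DG_1(Z_0)^{-1} \big( G_1(Z_0 + Z) - G_1(Z_0) \big) = Z + E(Z) + O(|Z|^3)
\]
lies in $\mathcal{G}_{3K_1+1}$. Its quadratic part $E$ is nonzero and divergence-free.

If $E(Z)$ were always parallel to $Z$, then $E(Z) = l(Z) Z$ for a linear form $l$. Its divergence would be $(d+1) l$, forcing $E = 0$. So $E(Z)$ is not parallel to $Z$ for some $Z$. As $qp = 0$ and $d \ge 3$, there is therefore $L \in {\rm SO}(d)$ with $t := q L^{-1} E(Lp) \ne 0$. Put $G_3 = L^{-1} \circ G_2 \circ L \in \mathcal{G}_{5K_1+1}$. As $\Lambda \to \infty$,
\begin{equation}
\Lambda^3\, U(-\Lambda)\, G_3 \big( \Lambda^{-3} U(\Lambda) Z \big) \to Z - t (qZ)^2 p \;,
\label{eq:shear}
\end{equation}
because the terms of degree $i \ge 3$ are $O(\Lambda^{4-2i})$.

Apply (a) and (d), letting $\Lambda(\delta) \to \infty$ sufficiently slowly. This shows that the limit in (\ref{eq:shear}) lies in $\mathcal{G}_{6K_1+2}$. Conjugating by a rotation and a dilation, we find that both shears
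\begin{equation}
Z \mapsto Z \pm z_2^2 e_1 \;, \qquad Z = (z_1,\ldots,z_d) \;,
\label{eq:std}
\end{equation}
lie in $\mathcal{G}_{8K_1+2}$. This length does not depend on $(\zeta,\rho) \in \mathcal{N}$.

Let $\mathcal{T}$ be the group generated by (\ref{eq:std}) and the affine maps of determinant one. By (a)--(c), padding with the identity,
\begin{enumerate}
\item[(G)] for each $G \in \mathcal{T}$ there is $k_0$ such that $G \in \mathcal{G}_k$ for all $k \ge k_0$ and all $(\zeta,\rho) \in \mathcal{N}$.
\end{enumerate}

The group $\mathcal{T}$ contains all polynomial shears. This is a form of Derksen's theorem \cite[Ch.~5]{Es00}, and we recall the argument. If $\mathcal{T}$ contains $Z + z_2^j e_1$, then by linear conjugation it contains $Z + (lZ)^j v$ for every linear form $l$ and vector $v$ with $lv = 0$. From $j = 2$ we obtain $Z + z_2 z_3 e_1$ by polarization. The commutator of this map with $Z + z_3^j e_2$ is $Z + z_3^{j+1} e_1$, so all $j$ occur. Powers of linear forms span the polynomials, so $\mathcal{T}$ contains $Z + h(z_2,\ldots,z_d) e_1$ for every polynomial $h$. In particular it contains the maps in (R3).

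\bigskip
\noindent
{\bf Step 8:}~~~{\em Approximate $F$ and restore the nonlinear terms.}\\
Let $J = \det DF$. Multiplying $F$ by a constant close to one, we may assume $J \ne 1$.

The map $F_1 = J^{-1/d} F$ extends to a diffeomorphism of $\R^d$ with Jacobian one. To see this, compose with affine maps of determinant one so that $\mathbb{B}$ is centered at $0$, $F_1(0) = 0$ and $DF_1(0) = I$. Then $F_t(Z) = F_1(tZ)/t$ is a smooth isotopy of volume-preserving embeddings, starting from the inclusion. Its velocity field is divergence-free on the contractible set $F_t(\mathbb{B})$. So its contraction with the volume form is the exterior derivative of a $(d-2)$-form depending smoothly on $t$. Extend this form with compact support and integrate the resulting divergence-free field.

By (R3), it now suffices to show that $J^{1/d} G$ is realizable for each $G \in \mathcal{T}$. For each large prime $k$ choose a primitive $k$-th root of unity $\zeta_k$, with $\zeta_k \to \zeta_0$, and let
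\[
\rho_k = \left( \frac{J^{1/k}}{\det B(\zeta_k)} \right)^{1/2} \to \rho_0 \;.
\]
Then $\Delta^k = J^{1/d}$. Also $\rho_k \ne 1$: when $n = 3$ we have $\rho_k = J^{1/(2k)}$, and when $n > 3$ we have $\rho_0 > 1$. For large $k$ the pair $(\zeta_k,\rho_k)$ lies in $\mathcal{N}$, and $G \in \mathcal{G}_k$ by (G). By Step 5, $J^{1/d} G$ is realizable.

We thus have a normal form satisfying (\ref{eq:stab}) for which the conclusions of (ii) hold at $\mu = 1$. The orbit segments involved fill a compact set and cross $\Sigma$ transversally, a fixed finite number of times. So these conclusions persist when the two half-systems are perturbed slightly in $C^r$ near that set. This gives an open set $\mathcal{U}$ on which they hold together with (\ref{eq:stab}).

Finally, for $\mu > 0$ the substitution $x = \mu \hat{x}$ turns (\ref{eq:nf}) into the normal form with $\mu = 1$, plus the terms $\mu^{-1} \tilde{f}^{(i)}(\mu \hat{x};\mu)$. These tend to zero in $C^r$ on compact sets as $\mu \to 0$, which proves (ii). For small $\mu < 0$, (\ref{eq:equil}) and (\ref{eq:stab}) place the equilibria of both half-systems in $x_1 > 0$. Only that of the right half-system is an equilibrium of (\ref{eq:nf}), and it is asymptotically stable because $C_R$ is Hurwitz. This proves (i).
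$\Box$

\section{Conclusions}
\label{sec:conclusions}

We have shown that in every dimension $N \ge 5$, a stable equilibrium reaching a single switching manifold can create, up to an arbitrarily small error, any invertible $(N-1)$-dimensional return dynamics with constant positive Jacobian. Each approximation occurs on an open set of codimension-one bifurcations. The planar theory therefore has no counterpart in these dimensions unless further hypotheses are imposed.

The parameters we use are related to the codimension-two point of \cite{SiMe08}. If time is rescaled by the frequency $\omega$ of Step 3, the eigenvalues of $C_L$ are as close as we like to $\pm \ii, 0, \ldots, 0$. The construction thus combines a nearly critical Hopf pair, $N-2$ slow modes, and a stiff right half-system.

There is no conflict between the finite number of parameters and the infinite-dimensional set of limits. The desired map is encoded in the digits of the amplitude $h$ of Step 4, and a better approximation generally requires a larger $h$, $\omega$ and stiffness. We give no estimate for the size of $\mathcal{U}$ or of the basins of attraction, and expect both to be very small. Nor do we claim that orbits near the former equilibrium reach the new attractors.

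Two questions remain open. The first concerns $N = 3$ and $N = 4$. Our proof needs one dimension for the flow, two for the multiplier $\zeta$ and two for the oscillator, so it does not reach these cases. The second is whether the Jacobian can be allowed to vary without giving up the one dimension that was spent on this in \S\ref{sec:example}.

\end{document}
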